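\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,titlesec}
\usepackage[margin=2.5cm]{geometry}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection}{1em}{}[.]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Proposition}[section]
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{consequence}[statement]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[statement]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
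\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\dv}{div}

\title{\Large Degenerate singularities of integrable systems\\ and modules over plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For integrable systems on matrix polynomials, Izosimov proved that nodal spectral curves produce non-degenerate singularities. He conjectured that degenerate singularities can also be described in terms of plane curves.

We give such a description for all singular points of these systems, with no restriction on the corank or on the curve. The singularity determines, and is determined by, the local families of spectral curves together with the eigenvector modules, each taken up to duality. The periods of $\mu\,\dd\lambda$, or of its analogue for the chosen Poisson bracket, complete these data to a full symplectic invariant. The classification holds over both $\C$ and $\R$.
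\end{abstract}

\section*{Introduction}
When an integrable system is written as a Lax equation with spectral parameter, its integrals become the coefficients of the equation of a plane curve, the spectral curve. Smooth curves correspond to regular fibers. One therefore expects the singularities of the system to be encoded in those of the curve.

Izosimov \cite{Iz14,Iz17} confirmed this for systems on matrix polynomials with \emph{nodal} spectral curve. All singular points are then non-degenerate, so Vey's theorem \cite{Vey} gives their normal form, and the real type is read off from the nodes. Hitchin \cite{Hitchin} characterized the non-degenerate points for rank two Higgs bundles, and a criterion for bi-Hamiltonian systems is given in \cite{BI}. Symplectic classifications of degenerate points are available in corank one: see \cite{CdV} for one degree of freedom, \cite{BGK} for parabolic points, and \cite{Kud} for unfolded $A_r$ singularities. A singularity of corank two coming from cusps of a spectral curve is analyzed in \cite{EGMS}. In the introduction to \cite{Iz17} it is conjectured that degenerate singularities of Lax systems can be described through singularities of plane curves, and the construction of such a correspondence is posed as a problem. We solve this problem for the systems considered in \cite{Iz14}.

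Here is the setting. Fix $m\ge1$, $n\ge 2$, and $J\in\gl(n,\C)$ with simple spectrum. Put
\[
\cL=\Big\{L(\lambda)=J\lambda^m+\sum\nolimits_{i<m}L_i\lambda^i\Big\},\qquad
A_L=\mu E-L(\lambda),\qquad \chi_L=\det A_L .
\]
The spectral curve is $\{\chi_L=0\}\subset\C^2$. Every non-zero polynomial $q(\lambda)$ of degree at most $m$ defines a Poisson bracket on $\cL$, see \cite{RS}. On the functions $\ell_{K,\lambda}(L)=\tr KL(\lambda)$ it is given by
\begin{equation}\label{bracket}
\{\ell_{K,\lambda},\ell_{K',\nu}\}=\tr\Big([K,K']\,\frac{q(\nu)L(\lambda)-q(\lambda)L(\nu)}{\lambda-\nu}\Big).
\end{equation}
The coefficients of $\chi_L$ commute and form an integrable system. Following \cite{Iz17}, we call $p\in\C^2$ an \emph{essential point} of $L$ if $\dim\ker A_L(p)\ge2$. At an essential point there is a family of curve germs, cut out by the nearby spectral curves, and there is a module $\coker A_L$ over the central germ.

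Section~1 builds a local model of the system from these data (Theorem~\ref{model}). Section~2 proves that the data can be recovered from the singularity, so that they form a \emph{complete} invariant (Theorems~\ref{main} and~\ref{real}). When the family of curves is versal, the answer is a bijection between singularities of the system and finite collections of pairs (plane curve germ, non-free rank one torsion-free module up to duality). Every such collection occurs. The module cannot be omitted: an ordinary quadruple point already carries a continuous family of inequivalent singularities with the same bifurcation diagram.

Several ingredients are classical. The coordinates of Section~1 are those of Sklyanin \cite{Skl} and Adams, Harnad and Hurtubise \cite{AHH}, and their interpretation by Hilbert schemes is due to \cite{Hur,GNR}. We check that they work at every point of every singular fiber. That relative compactified Jacobians and Hilbert schemes are governed by local deformations is known from \cite{FGS,Shende}, and the holomorphic part of Theorem~\ref{model} is a statement of this kind. We recover the curves by the theory of generating families \cite{Hor,AGV}, in the spirit of Wirthm\"uller's theorem \cite{Wirth}. The principal new steps are the recovery of the module from the divisor class group of the universal curve, and the link between dualizing the module and reversing the sign of the periods.

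All results concern germs at a point, in the analytic category. We do not treat subsystems attached to other Lie algebras or to twisted loop algebras, nor real forms other than $\gl(n,\R)$.

\section{Singular spectral curves, Hilbert schemes, and local models}
\subsection{Description of the system near a point}\label{setup}
Give $\lambda$ weight $1$ and $\mu$ weight $m$. Let $\cC$ be the affine space of polynomials that differ from $\det(\mu E-\lambda^mJ)$ by terms of weight less than $mn$. Then $\chi$ maps $\cL$ to $\cC$. Every member of $\cC$ is reduced, being monic in $\mu$ with non-zero discriminant. Let $W$ be the space of polynomials of weight less than $m(n-1)$. Its dimension is
\[
g=\tfrac12mn(n-1).
\]

Fix $L\in\cL$, and write $f=\chi_L$ and $C=\{f=0\}$. Since $\dd f=\tr(\adj A_L\,\dd A_L)$, the essential points $p_1,\dots,p_k$ of $L$ are singular points of $C$. The sheaf $\coker A_L$ on $C$ is torsion-free of rank one on each branch, and it fails to be free exactly at these points. For such a module $F$ put $F^{1}=F$ and $F^{-1}=\Hom(F,\cO_C)$. The latter is presented by the transposed matrix, and $(F^{-1})^{-1}=F$. Locally, every such module is isomorphic to an ideal of finite colength.

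We always assume that $q$ \emph{does not vanish at the essential points}. For $q=1$ this is no restriction. Let $B$ be the germ of $f+qW$ at $f$, with its base point denoted by $0$. Let $P$ be the germ of $\chi^{-1}(B)$ at $L$.

\begin{definition}
The \emph{spectral data} of $L$ consist of the following objects, for $i=1,\dots,k$:
\begin{enumerate}
\item the germ $X_i\to B$ at $(p_i,0)$ of the family of curves $\{(p,t)\in\C^2\times B\mid t(p)=0\}$;
\item the stalk $F_i$ of $\coker A_L$ at $p_i$;
\item the form $\eta=\mu\,\dd\lambda/q(\lambda)$ on $X_i$.
\end{enumerate}
\end{definition}

A holomorphic $1$-form on a smooth germ over $B$ is \emph{relatively exact} if it can be written as $\dd S+\sum a_j\,\dd t_j$, where the $t_j$ are coordinates on $B$ and $S,a_j$ are holomorphic. We write $\equiv$ for congruence modulo such forms. Pull-back by a map over $B$ preserves it. A \emph{stable isomorphism} between germs $H,H'$ over $B$ is an isomorphism $H\times\C^a\simeq H'\times\C^b$ over $B$.

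Let $X\to B$ be a germ of a family of plane curves with reduced central fiber $X_0$. Let $Z\subset X_0$ be a subscheme supported at the base point. Denote by $H(X,Z)$ the germ at $Z$ of the relative Hilbert scheme of $X\to B$. In particular, $H(X,\varnothing)=B$, and $H(X,Z)=X$ if $Z$ is a reduced point. Summing a $1$-form $\zeta$ on $X$ over the points of the varying subscheme gives a form $\Tr_Z\zeta$, defined precisely in Section~\ref{link}.

\begin{theorem}\label{model}\quad
\begin{enumerate}
\item $P$ is the germ of the symplectic leaf through $L$, and $\dim P=2g$.
\item Choose signs $\eps_i=\pm1$ and subschemes $Z_i\subset C$ supported at $p_i$ whose ideals in $\cO_{C,p_i}$ are isomorphic to $F_i^{\eps_i}$. Then
\[
H=H(X_1,Z_1)\times_B\dots\times_BH(X_k,Z_k)
\]
is smooth and stably isomorphic to $P$ over $B$. The isomorphism can be chosen so that a primitive $\theta$ of the symplectic form satisfies $\theta\equiv\sum_i\eps_i\Tr_{Z_i}\eta$.
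\end{enumerate}
\end{theorem}
For $k=0$ we have $H=B$, so $L$ is a regular point. The proof is given in Section~\ref{proofmodel}.

\subsection{Traces and linkage}\label{link}
Let $H$ be a smooth germ over $B$, and let $\cZ\subset H\times_BX$ be finite and flat over $H$. Choose a basis of $\cO_\cZ$ over $\cO_H$, and let $M_u$ be the matrix of multiplication by $u$. Put
\[
\Tr_\cZ(u\,\dd v)=\tr(M_u\,\dd M_v).
\]
Because the matrices $M_u$ commute, this defines a holomorphic $1$-form $\Tr_\cZ\zeta$ that does not depend on the basis. It is compatible with base change. On a dense open subset of $H$ the matrices can be made triangular simultaneously, and there $\Tr_\cZ\zeta$ is the sum of $\zeta$ over the points of $\cZ$, with multiplicities. So the trace depends only on the cycle of $\cZ$ and is additive in it. It takes relatively exact forms to relatively exact forms.

\begin{lemma}[Local Abel theorem]\label{abel}
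Let $a$ be a function on $H\times_BX$ whose restriction $a_0$ to $X_0$ vanishes identically on no branch. Then $\Tr_{\dv a}\zeta\equiv0$ for every $\zeta$.
\end{lemma}
\begin{proof}
Extend $a_0$ to a function on the plane. Choose a space $V$ of polynomials mapping isomorphically onto $\cO_{X_0}/(a_0)$. A basis of $V$ is a basis of $\cO_{H\times_BX}/(a)$ over $\cO_H$. Hence $a_0+e(z)=ua$ for some map $e\colon H\to V$ and some function $u$. Restriction to $X_0$ gives $e(0)=0$ and shows that $u$ is a unit. It therefore suffices to treat $H=B\times V$ and $a=a_0+e$. For fixed $t\in B$ the points of $\dv a$ move along a fixed curve, on which $\dd\zeta$ vanishes. So the trace is closed on $\{t\}\times V$, and the Poincar\'e lemma with parameters applies.
\end{proof}

The next statement is linkage \cite{PS}, carried out in families.

\begin{statement}\label{linkage}
Let $H$ and $H'$ be the fiber products over $B$ of finitely many germs $H(X_i,Z_i)$ and $H(X_i,Z'_i)$ respectively. Suppose that $H$ is smooth and that the ideals satisfy $I'_i\simeq I_i^{\eps_i}$ as modules. Then $H'$ is smooth, and there is a stable isomorphism between $H$ and $H'$ under which $\Tr_{Z'_i}\zeta\equiv\eps_i\Tr_{Z_i}\zeta$ for all $i$ and all forms $\zeta$ on $X_i$.
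\end{statement}
\begin{proof}
We may change one factor at a time, so we drop the index. The case $\eps=1$ follows by applying the case $\eps=-1$ twice. So let $I'\simeq I^{-1}=(\cO:I)$, where $\cO=\cO_{X_0}$. Then $I'=a(\cO:I)$ for an invertible element $a$ of the total ring of fractions. Since $1\in(\cO:I)$, we have $a\in I'$. Since $\cO$ is Gorenstein, we also have $a\in(\cO:(\cO:I))=I$. Thus $I/(a)$ and $I'/(a)$ are the annihilators of each other in $\cO/(a)$.

Choose $V$ as above for the function $a$. Let $D$ be the germ of the space of triples $(t,e,\tilde Z)$, where $(t,e)\in B\times V$ and $\tilde Z\subset X_t\cap\{a+e=0\}$ is close to $Z$. Define $D'$ in the same way from $Z'$. The map $V\to\cO_Z$ is onto, so $D$ is the product of $H(X,Z)$ and a vector space. The same holds for $D'$ and $H(X,Z')$.

The algebras of the complete intersections $X_t\cap\{a+e=0\}$ form a vector bundle over $B\times V$, with the non-degenerate residue pairing. The annihilator of an ideal is its orthogonal complement for this pairing. So taking annihilators preserves flat families of ideals and commutes with base change. It therefore defines an isomorphism $D\simeq D'$ over $B\times V$. The cycles of corresponding subschemes add up to $\dv(a+e)$, and Lemma~\ref{abel} gives the assertion about traces.
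\end{proof}

\subsection{Proof of Theorem \ref{model}}\label{proofmodel}
\subsubsection{Matrix polynomials as points of the Hilbert scheme}
Choose a row vector $\alpha$ that annihilates no eigenvector of $J$. For $L\in\cL$ put $h=\alpha\adj A_L$, and let $Z_L\subset\C^2$ be defined by the entries of $h$. We have $hA_L=\chi_L\alpha$. Hence the ideal of $Z_L$ is generated by the maximal minors of the matrix $A_L$ with the row $\alpha$ appended. The points of $Z_L$ are those where $\alpha$ annihilates a non-zero vector of $\ker A_L$. In particular, $Z_L$ contains all essential points.

Recall that $\Hilb^g(\C^2)$ is smooth and irreducible of dimension $2g$ \cite{Fog}. Let $U$ be its open subset on which $W\to\cO_Z$ is bijective, and put
\[
N=\{(f,Z)\in\cC\times U\mid f|_Z=0\}.
\]
This is an affine bundle over $U$.

\begin{statement}\label{sov}
The map $L\mapsto(\chi_L,Z_L)$ is a biholomorphism $\cL\to N$. The ideal of $Z_L$ on the spectral curve is isomorphic to $\coker A_L$. The same is true for families of matrices $L$ over a smooth base.
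\end{statement}
\begin{proof}
The part of $h$ of top weight is $h^0=\alpha\adj(\mu E-\lambda^mJ)$. Diagonalizing $J$ shows that its entries are a basis of the forms of degree $n-1$ in $\mu$ and $\lambda^m$. They generate an ideal complementary to $W$. So the universal scheme $\{h=0\}\subset\cL\times\C^2$ is finite over $\cL$, with algebra spanned by $W$. It is determinantal of codimension two, hence Cohen--Macaulay, hence flat over $\cL$. At $L=\lambda^mJ$ its length is $g$. Thus $Z_L\in U$ for all $L$, and the map is holomorphic.

By the Hilbert--Burch theorem \cite[Theorem~20.15]{Eis}, the relations between $h_1,\dots,h_n,\chi_L$ are generated by the equations $hA_L=\chi_L\alpha$. Modulo $\chi_L$ this identifies the ideal with $\coker A_L$, also in families.

Now let $(f,Z)\in N$. There is a unique row $h$ vanishing on $Z$ with $h_j\in h_j^0+W$. The space of polynomials of degree less than $n$ in $\mu$ is $W\oplus\bigoplus_j\C[\lambda]h_j$, compatibly with the filtration by weight. The entries of $\mu h-f\alpha$ lie in this space and vanish on $Z$, so their $W$-components are zero. Hence $\mu h-f\alpha=hL(\lambda)$ for a unique matrix polynomial $L$. This already proves injectivity. Comparing top weights gives $L\in\cL$. From $hA_L=f\alpha$ we get $\chi_Lh=f\alpha\adj A_L$. The $h_j$ have no common factor, so $f=\chi_L$ and $h=\alpha\adj A_L$. Thus $Z\subset Z_L$, and the two schemes have the same length. So the map is bijective, hence biholomorphic.
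\end{proof}

\subsubsection{The symplectic leaf}
Return to the fixed point $L$. At each of the finitely many points of $C\cap\{q=0\}$ the kernel of $A_L$ is a line. So we can choose $\alpha$ such that $q$ does not vanish on $Z_L$. Then $qW\to\cO_{Z_L}$ is bijective. By Proposition~\ref{sov}, $P$ is a regular level set of $\chi$ modulo $qW$, and it is identified with the germ of $\Hilb^g(\C^2)$ at $Z_L$.

By \eqref{bracket}, the derivative of $\chi$ along the Hamiltonian field of $\ell_{K,\nu}$ is
\[
\pm q(\lambda)\,\frac{\tr\big(\adj A_L(\lambda,\mu)\,[K,L(\nu)]\big)}{\lambda-\nu}\in qW .
\]
So all Hamiltonian fields are tangent to $P$.

We compute the bracket on the dense subset of $P$ where $Z_L$ consists of $g$ reduced points $z_a=(\lambda_a,\mu_a)$ with distinct $\lambda_a$. At $z_a$ there is a vector $\psi_a\ne0$, unique up to a factor, with $A_L(z_a)\psi_a=0$ and $\alpha\psi_a=0$. The rows $\rho$ with $\rho A_L(z_a)\in\C\alpha$ form a two-dimensional space. Differentiating the equations for $\psi_a$, we get for such $\rho$
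\begin{equation}\label{cov}
\dd\ell_{\psi_a\rho,\lambda_a}=(\rho\psi_a)\,\dd\mu_a-(\rho\dot L(\lambda_a)\psi_a)\,\dd\lambda_a ,
\end{equation}
where $\dot L=\dd L/\dd\lambda$ and the subscripts on the left are held fixed. Since $z_a$ is reduced, these covectors span the same plane as $\dd\lambda_a$ and $\dd\mu_a$.

Let $K=\psi_a\rho$ and $K'=\psi_b\rho'$ be two such matrices. Then $[L(\lambda_a),K]\in\C\psi_a\alpha$ and $\alpha\psi_b=0$, so $\tr[K,K']L(\lambda_a)=0$. By symmetry, $\tr[K,K']L(\lambda_b)=0$. For $a\ne b$ the bracket \eqref{bracket} therefore vanishes. For $a=b$ it equals
\[
q(\lambda_a)\big((\rho\psi_a)(\rho'\dot L\psi_a)-(\rho'\psi_a)(\rho\dot L\psi_a)\big).
\]
Comparing with \eqref{cov}, we find that $\{\lambda_a,\mu_a\}=q(\lambda_a)$ and that all other brackets vanish.

Thus, on a dense subset of $P$, the Poisson tensor is inverse to $\sum_a\dd\mu_a\wedge\dd\lambda_a/q(\lambda_a)$. This form extends to a symplectic form $\omega$ on the Hilbert scheme of the surface $\{q\neq0\}$, see \cite{Bea}. By continuity the Poisson tensor is inverse to $\omega$ on all of $P$, which proves assertion~1. The trace $\theta$ of $\eta$ over the universal subscheme is a primitive of $\omega$.

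\subsubsection{The local model}\label{locmod}
By Proposition~\ref{sov}, $P$ is the fiber product over $B$ of the germs of relative Hilbert schemes at the points of $Z_L$. The corresponding ideals are isomorphic to $F_i$ at $p_i$ and are free at all other points. By Proposition~\ref{linkage} we may replace the subscheme at $p_i$ by $Z_i$ and the remaining subschemes by $\varnothing$. This proves assertion~2.\qed

\medskip
We record a consequence of this construction. Put $Y_i=P\times_BX_i$, and let $\cF_i$ be the cokernel of $A$ on $Y_i$. Let $\cZ_i\subset Y_i$ be the part of the universal subscheme near $p_i$. Then
\begin{equation}\label{univ}
\text{the ideal of }\cZ_i\text{ is isomorphic to }\cF_i,\qquad\theta\equiv\sum\nolimits_i\Tr_{\cZ_i}\eta .
\end{equation}

\subsection{Double points}\label{double}
Let $X$ be the family $y^2=D_t(x)$, where $D_0=x^{r+1}$. Up to isomorphism, the non-free rank one torsion-free modules over $X_0$ are the ideals $(y,x^j)$ with $1\le j\le(r+1)/2$, see \cite{Yos}. They are self-dual and pairwise non-isomorphic. Subschemes near $(y,x^j)$ have ideals $(u(x),y-v(x))$, with $u$ monic of degree $j$ and $\deg v<j$. So the model is
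\[
H=\{(t,u,v)\mid u\text{ divides }v^2-D_t\}\longrightarrow B .
\]
For $j=1$ this is the family of curves itself. The node gives $xy$, and the cusp gives the parabolic singularity $(x,y,s)\mapsto(y^2-x^3-sx,\,s)$. We shall see that different values of $j$ give inequivalent singularities.

\section{Plane curves and degenerate singularities of integrable systems}
\subsection{Equivalence of singularities}
By the \emph{singularity} at $L$ we mean the germ $\chi\colon P\to B$. Let $\chi'\colon P'\to B'$ be another one, possibly with different $m,n,J,q$. An \emph{equivalence} is a pair of biholomorphic germs $\Phi\colon P\to P'$ and $\beta\colon B\to B'$ with $\chi'\Phi=\beta\chi$. It is \emph{symplectic} if $\Phi^*\omega'=\omega$. The \emph{bifurcation diagram} is the germ of the set of critical values of $\chi\colon P\to B$.

Two singularities are \emph{stably equivalent} if they become equivalent after multiplication by regular systems $\C^{2l}\to\C^l$. Such a multiplication replaces $B$ by $B\times\C^l$, and we extend the spectral data trivially to the new base. Every space in the proofs below then acquires a trivial factor, so the results apply to these products as well.

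\subsection{Spectral data and degenerate singularities}
The periods of a form on $X_i$ are its integrals over cycles in the smooth fibers of a Milnor representative of $X_i\to B$.

\begin{theorem}\label{main}
Let $L$ and $L'$ be arbitrary, and let $\beta\colon B\to B'$ be a biholomorphic germ.
\begin{enumerate}
\item The map $\beta$ lifts to an equivalence of the singularities at $L$ and $L'$ if and only if $k=k'$ and, after renumbering, there are isomorphisms $\psi_i\colon X_i\to X'_i$ over $\beta$ and signs $\eps_i=\pm1$ such that
\[
\psi_i^*F'_i\simeq F_i^{\eps_i},\qquad i=1,\dots,k.
\]
\item It lifts to a symplectic equivalence if and only if $\psi_i$ and $\eps_i$ can be chosen so that, in addition, all periods of the forms $\psi_i^*\eta'-\eps_i\eta$ vanish.
\end{enumerate}
\end{theorem}

If $J$, $q$ and $L$ are real, then complex conjugation acts on $P$, on $B$ and on $\bigsqcup X_i$. A real analytic equivalence is one that commutes with conjugation.

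\begin{theorem}\label{real}
Let both singularities and the map $\beta$ be real. Then Theorem~\ref{main} holds for real analytic equivalences, provided that $\bigsqcup\psi_i$ is required to commute with conjugation and $\eps_i$ is required to be the same for conjugate points.
\end{theorem}

Call $L$ \emph{versal} if $W$ maps onto $\bigoplus_i\cO_{\C^2,p_i}/(f,f_\lambda,f_\mu)$. Since $W$ contains all polynomials of degree at most $n-2$, this holds whenever the Tjurina numbers of the essential points add up to at most $n-1$. A \emph{marked germ} is a reduced plane curve germ together with a non-free rank one torsion-free module. We consider marked germs up to isomorphism and up to replacing the module by its dual.

\begin{consequence}\label{bij}
The map $L\mapsto\{((C,p_i),F_i)\}$ induces a bijection between stable equivalence classes of versal singular points and non-empty finite unordered collections of marked germs. For fixed $m$ and $q=1$, a given collection occurs for all large $n$ and all $J$. Every versal singularity is stably equivalent to a direct product of versal singularities with one essential point each.
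\end{consequence}

For example, by Section~\ref{double} a single essential point of type $A_r$ gives exactly $\lfloor(r+1)/2\rfloor$ versal singularities up to stable equivalence.

\begin{example}
Let $f(x,y)=0$ be an ordinary quadruple point, and let $I_z=(y-zx,x^2)$ for $z\in\C$. Write $f=(y-zx)a+x^2b$ with $a,b\in\m^2$, where $\m$ is the maximal ideal. Let $F_z$ be the cokernel of
\[
\begin{pmatrix}y-zx&x^2\\-b&a\end{pmatrix}.
\]
The entries generate $I_z$, which is thus the first Fitting ideal of both $F_z$ and $F_z^{-1}$. Automorphisms of the curve act on tangent directions through a finite group. So each marked germ arises from only finitely many $z$. We obtain a one-parameter family of inequivalent singularities. By Proposition~\ref{Y} below, their bifurcation diagrams are all isomorphic, up to trivial factors, to the discriminant of the versal deformation of $f$.
\end{example}

The non-degeneracy theorem of \cite{Iz14} is the simplest case of the classification. The converse statements conjectured there also follow.

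\begin{consequence}\label{nd}
A singular point is non-degenerate if and only if all its essential points are nodes. The fiber over a curve $C$ with equation in $\cC$ contains a singular point if and only if $C$ is singular. It contains a degenerate point if and only if $C$ has a singularity other than a node.
\end{consequence}

\subsection{Proof of Theorem \ref{main}}
Throughout, we identify $B'$ with $B$ by means of $\beta$.

\subsubsection{The local families of curves}
Write the points of $B$ as $f+qw$ with $w\in W$. Let $-t_0$ be the constant term of $w$, and let $s$ denote its other coefficients. Then $X_i$ is given by $t_0=S(p,s)$, where $S=f/q+w+t_0$. In particular, $X_i$ is smooth. Let $\Sigma_i=\{S_\lambda=S_\mu=0\}$ be the critical set of $X_i\to B$, and let $\Delta_i\subset B$ be its image.

\begin{statement}\label{leg}
The differentials of $S_\lambda$ and $S_\mu$ are independent, so $\Sigma_i$ is smooth of dimension $g-1$. The $\Delta_i$ are pairwise distinct irreducible hypersurfaces. The map
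\[
\gamma\colon\Sigma_i\to\mathbb PT^*B,\qquad (p,s)\mapsto\big((S,s),\,[\dd t_0-S_s\,\dd s]\big)
\]
is an isomorphism onto the conormal variety of $\Delta_i$. Over a generic point of $\Delta_i$, the fiber of $X_i$ has exactly one singular point, and it is a node.
\end{statement}
\begin{proof}
If $n\ge3$, then $W$ contains $\lambda$ and $\mu$. If $n=2$ and $m\ge2$, then $W$ contains $\lambda$, and $S_{\mu\mu}\ne0$. If $n=2$ and $m=1$, then $C$ is a pair of transversal lines. In each case the differentials are independent.

The map $\Sigma_i\to B$ is finite, so $\Delta_i$ is an irreducible hypersurface. The map is an immersion at a generic point, and the kernel of its differential is the kernel of the Hessian $S_{pp}$. So a generic point of $\Sigma_i$ is a node. A vector in the kernel of $\dd\gamma$ is vertical and is annihilated by both $S_{pp}$ and $S_{sp}$. It vanishes by the independence just proved. Hence the germ $\gamma$ is an embedding. On $\Sigma_i$ we have $\dd S=S_s\,\dd s$, so the image of $\gamma$ is the conormal variety. In particular, $\Sigma_i\to\Delta_i$ is generically one-to-one.

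The conormal direction over $0$ is the functional $w\mapsto w(p_i)$. These functionals are linearly independent, because $p_i\in Z_L$ and $W\to\cO_{Z_L}$ is onto. So the $\Delta_i$ are distinct.
\end{proof}

The next statement is the uniqueness theorem for generating families \cite{Hor,AGV}. We include a proof that also serves in the real case.

\begin{statement}\label{front}
If $\Delta_i=\Delta'_j$, then there are coordinates $(x,y)$ on the planes, depending on the point of $B$, in which
\[
X_i=\{t_0=S_0(x,s)+Q(y)\},\qquad X'_j=\{t_0=S_0(x,s)+Q'(y)\}.
\]
Here $Q$ and $Q'$ are non-degenerate quadratic forms in the same number $r\le2$ of variables. In particular, $X_i\simeq X'_j$ over $B$. If all data are real, the coordinates can be chosen real.
\end{statement}
\begin{proof}
The two conormal varieties coincide. So $X'_j$ can also be written as $t_0=S'(p,s)$, and $\sigma=\gamma'^{-1}\gamma$ is an isomorphism $\Sigma_i\to\Sigma'_j$ over $B$. Consequently the two Hessians have the same rank $r$. By the Morse lemma with parameters, $S=S_0(x,s)+Q(y)$ and $S'=S'_0(x,s)+Q'(y)$, where $S_0$ and $S_0'$ have zero Hessian in $x$ at the origin.

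The $x$-directions are then tangent to $\Sigma_i$ at the origin. So any extension of $\sigma$ of the form $(x,s)\mapsto(x'(x,s),s)$ is invertible, and we may assume that $\sigma$ is the identity. Now $S'_0-S_0$ vanishes on $\Sigma_i$ together with its differential. Hence $S'_0-S_0\in I^2$, where $I=(\partial_xS_0)$ is the ideal of $\Sigma_i$.

Put $S_u=S_0+u(S_0'-S_0)$. Since the Hessian vanishes at the origin, $\partial_xS_u=(1+uR)\,\partial_xS_0$ for a matrix $R$ vanishing at the origin. We can therefore solve $\xi_uS_u=S_0-S'_0$ for a vector field $\xi_u$ along the $x$-directions, with coefficients in $I$ and holomorphic in $u$ near $[0,1]$. Its flow from $u=0$ to $u=1$ fixes the origin and transforms $S_0$ into $S_0'$.
\end{proof}

\begin{lemma}\label{periods}
For a holomorphic $1$-form $\zeta$ on a Milnor representative of $X_i$, the following are equivalent:
\textup{(a)} $\zeta\equiv0$; \textup{(b)} $\zeta\equiv0$ near one node of one fiber; \textup{(c)} all periods of $\zeta$ vanish.
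\end{lemma}
\begin{proof}
A form that vanishes on the fibers is $\sum a_j\dd t_j$ away from $\Sigma_i$. As $\Sigma_i$ has codimension two in $X_i$, the $a_j$ extend holomorphically. Near a node the projection has the form $(u,v,s)\mapsto(uv,s)$. Put $\xi=u\partial_u-v\partial_v$, and let $h_0(uv,s)$ be the part of the Taylor series of $\zeta(\xi)$ that depends only on $uv$ and $s$. The period over the vanishing cycle is $2\pi\mathrm i\,h_0$. It is zero exactly when $\zeta(\xi)=\xi S$ for some function $S$, that is, when $\zeta\equiv0$ near the node.

Clearly (a) implies (b). Assume (b). The nodes form a connected subset of $\Sigma_i$, being the complement of a hypersurface. By analytic continuation the vanishing period is zero near every node. For generic $s$ the function $S(\cdot,s)$ has only non-degenerate critical points, and their vanishing cycles generate the homology of a smooth fiber \cite{AGV}. This gives (c).

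Assume (c). Choose a section of $X_i\to B$ through a smooth point of the central fiber. All fibers are connected. Integrating $\zeta$ along the fibers from this section defines a holomorphic function $T$ over $B\setminus\Delta_i$. Consider a fiber with at worst nodes. Each of its points has a neighborhood with connected fibers on which $\zeta$ has a holomorphic primitive along the fibers. This primitive differs from $T$ by a function of $t$. Hence the set of points of the fiber near which $T$ extends holomorphically is open and closed. It contains the point of the section, so it is the whole fiber. The remaining fibers fill a set of codimension at least two. So $T$ extends everywhere, and $\zeta\equiv\dd T\equiv0$.
\end{proof}

\subsubsection{Sufficiency}
We first remove the trivial factors from a stable isomorphism.

\begin{lemma}\label{cancel}
Two germs of integrable systems $P,P'$ over $B$ that are stably isomorphic over $B$ are isomorphic over $B$. If $\theta\equiv\theta'$ under the stable isomorphism, they are symplectomorphic over $B$.
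\end{lemma}
\begin{proof}
Both germs have dimension $2\dim B$, so $P\times\C^a\simeq P'\times\C^a$. The kernels of the two projections at the base point have the same dimension, hence a common complement. Choose a section of $P\times\C^a\to P$ tangent to this complement. Composing it with the projection to $P'$ gives an isomorphism $\Phi$ over $B$.

If $\theta\equiv\theta'$, then $\Phi^*\omega'=\omega+\sum\dd a_j\wedge\dd t_j$, and we may assume that the $a_j$ vanish at the base point. The vector fields $v_j$ defined by $\iota_{v_j}\omega=\dd t_j$ generate a local action of $\C^{\dim B}$ on $P$ that preserves the fibers. The pull-back of $\omega$ by the action map is $\omega+\sum\dd\tau_j\wedge\dd t_j$, where the $\tau_j$ are the times. Let $\Psi(z)$ be the image of $z$ under this action at times $a_j(z)$. Then $\Psi^*\omega=\Phi^*\omega'$. This form is non-degenerate, so $\Psi$ is invertible, and $\Phi\Psi^{-1}$ is the required map.
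\end{proof}

Now let $\psi_i$ and $\eps_i$ be as in Theorem~\ref{main}. Choose $Z_i$ with ideal isomorphic to $F_i$. Then $\psi_i(Z_i)$ has ideal isomorphic to $(F'_i)^{\eps_i}$. By Theorem~\ref{model}, both $P$ and $P'$ are stably isomorphic to the same $H$, with
\[
\theta\equiv\sum\Tr_{Z_i}\eta,\qquad\theta'\equiv\sum\eps_i\Tr_{Z_i}\psi_i^*\eta'.
\]
If the periods agree, then $\psi_i^*\eta'\equiv\eps_i\eta$ by Lemma~\ref{periods}, and so $\theta\equiv\theta'$. Lemma~\ref{cancel} gives sufficiency in both assertions.

\subsubsection{The universal curve}
The germ $Y_i=P\times_BX_i$ is the hypersurface $\det A=0$ in $P\times\C^2$. Let $\Gamma_i\subset Y_i$ be defined by the minors of $A$ of order $n-1$.

\begin{statement}\label{Y}\quad
\begin{enumerate}
\item The singular locus of $Y_i$ is $\Gamma_i$. It is irreducible and has codimension $3$ in $Y_i$. In particular, $Y_i$ is normal.
\item At a generic point of $\Gamma_i$, the local divisor class group of $Y_i$ is infinite cyclic and is generated by $\cF_i$.
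\item The map $\Gamma_i\to\Sigma_i$ is open. The bifurcation diagram of $\chi\colon P\to B$ is $\bigcup\Delta_i$.
\end{enumerate}
\end{statement}
\begin{proof}
Suppose that at a point $(\tilde L,p)\in Y_i$ the map $A\colon P\times\C^2\to\gl(n)$ is not transversal to the stratum of matrices of the same rank. Then there is $K\ne0$ with $KA=AK=0$ and $\tr K\,\dd A=0$. Writing $p=(\lambda,\mu)$, the last condition says that
\[
\tr K=0,\qquad\tr K\,\tfrac{\dd\tilde L}{\dd\lambda}(\lambda)=0,\qquad\dd\ell_{K,\lambda}|_{TP}=0 .
\]
Since $P$ is a symplectic leaf, the Hamiltonian field of $\ell_{K,\lambda}$ vanishes at $\tilde L$. We have $[K,\tilde L(\lambda)]=0$ and $q(\lambda)\ne0$, so \eqref{bracket} gives $[K,\tilde L(\nu)]=0$ for all $\nu$. In particular, $K$ is diagonal in an eigenbasis of $J$.

Being traceless, $K$ is not scalar and has rank at least two. Thus the point lies in $\Gamma_i$, and $\tilde L$ is block diagonal with blocks of some sizes $n_1,n_2>0$. The case $m=1$, $n=2$ is impossible, since there $\tr K=\tr KJ=0$ forces $K=0$. So $mn_1n_2\ge2$. At a block diagonal point, $\dd\chi$ annihilates all off-diagonal variations, which are therefore tangent to $P$. Hence block diagonal points have codimension at least $2mn_1n_2\ge4$ in $P$. As $\Gamma_i\to P$ is finite, the non-transversal points form a set $\Xi\subset\Gamma_i$ of dimension at most $2g-4$.

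Away from $\Xi$, the pair $(Y_i,\Gamma_i)$ is locally the product of a smooth germ and the pair formed by the square matrices of corank at least one and at least two. The latter locus has codimension $4$ in the space of matrices, and its singular locus has codimension $9$. Every component of $\Gamma_i$ has dimension at least $2g-2$, so none lies in $\Xi$. Thus $\Gamma_i$ has the expected dimension $2g-2$ and is Cohen--Macaulay \cite{BV}. It is also smooth in codimension one. By Serre's criterion it is normal, so the germ is irreducible. Since $Y_i$ is smooth off $\Gamma_i$ and singular along it, assertion~1 follows.

At a generic point of $\Gamma_i$, the germ $Y_i$ is the product of a smooth germ and the cone $\{x_1x_4=x_2x_3\}$, and $\cF_i$ is the cokernel of the generic $2\times2$ matrix. This is a rational singularity, and it has the small resolution $\mathbb P(\cF_i)$ with exceptional fiber $\mathbb P^1$. The exponential sequence identifies the local class group with $H^2(\mathbb P^1,\Z)$, and $\cF_i$ has degree one. This is assertion~2.

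A fiber of $\Gamma_i\to\Sigma_i$ embeds in the set of subschemes of length $g$ of a fixed reduced curve that meet its singular locus. Subschemes of length $d\geq1$ of the plane supported at one point form a variety of dimension $d-1$ \cite{Bri}. Subschemes of length $d$ of the smooth locus of the curve form a variety of dimension $d$. So the fibers have dimension at most $g-1=\dim\Gamma_i-\dim\Sigma_i$. By Remmert's open mapping theorem the map is open.

A point of $P$ without essential points is regular by Theorem~\ref{model}. If $p$ is essential for $\tilde L\in P$, then every polynomial in the image of $\dd\chi$ vanishes at $p$, while $q\in qW$ does not. So $\tilde L$ is critical. The essential points of $\tilde L$ are close to those of $L$. Hence the critical set is the image of $\bigsqcup\Gamma_i$, and assertion~3 follows.
\end{proof}

\subsubsection{Recovering the curves and the modules}\label{recover}
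Let $\Phi\colon P\to P'$ be an isomorphism over $B$. The bifurcation diagrams coincide. By Propositions~\ref{leg} and~\ref{Y} we have $k=k'$ and, after renumbering, $\Delta_i=\Delta'_i$. Proposition~\ref{front} provides isomorphisms $\psi_i\colon X_i\to X'_i$. We use $\Phi$ and $\psi_i$ to identify $Y_i$ with $Y'_i$.

Now $\cF_i$ and $\cF'_i$ are two rank one sheaves on the same normal hypersurface germ. They are maximal Cohen--Macaulay, hence reflexive, and they are invertible off $\Gamma_i$. At a generic point of $\Gamma_i$ each of them generates the local class group. So $\cF'_i\simeq\cF_i^{\eps_i}$ at one such point, for some sign $\eps_i$. Since $\Gamma_i$ is irreducible, the reflexive sheaf $\mathcal G=\Hom(\cF_i^{\eps_i},\cF'_i)$ is invertible outside a subset of codimension at least $4$.

We now use Grothendieck's theorem \cite[XI, 3.13]{SGA}: every invertible sheaf on the punctured spectrum of a local complete intersection ring of dimension at least $4$ is trivial. If the non-free locus of $\mathcal G$ were non-empty, we could apply this theorem to the localization at one of its generic points. Being reflexive, $\mathcal G$ would be free there, a contradiction. Hence
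\begin{equation}\label{classes}
\cF'_i\simeq\cF_i^{\eps_i}\quad\text{on }Y_i .
\end{equation}
These sheaves are the cokernels of $A'$ and of $A$ or its transpose. Cokernels commute with restriction to the fiber over $L$, so $\psi_i^*F'_i\simeq F_i^{\eps_i}$. This proves assertion~1.

\subsubsection{Recovering the periods}
Suppose in addition that $\Phi$ is symplectic, so that $\theta\equiv\theta'$. By \eqref{univ} and \eqref{classes}, the Weil divisor $\cZ'_i-\eps_i\cZ_i$ on $Y_i$ is the divisor of a meromorphic function $u$. Choose $b$ in the ideal of $\cZ_i$ that vanishes identically on no branch of the central fiber. Then $a=ub$ has an effective divisor, so it is holomorphic. Its zeros on the central fiber are isolated as well. Applying Lemma~\ref{abel} to $a$ and $b$, we get $\Tr_{\cZ'_i}\eta'\equiv\eps_i\Tr_{\cZ_i}\eta'$. Together with \eqref{univ} this gives
\begin{equation}\label{sum}
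\sum\nolimits_j\Tr_{\cZ_j}\zeta_j\equiv0,\qquad\text{where }\zeta_j=\eta-\eps_j\psi_j^*\eta'.
\end{equation}

Fix $i$. By Propositions~\ref{leg} and~\ref{Y}, arbitrarily close to $L$ there is a point $\tilde L\in P$ with exactly one essential point $\tilde p$, such that $\tilde p$ is a node lying near $p_i$. The only non-free rank one torsion-free module over a node is its maximal ideal. Apply Proposition~\ref{linkage} at $\tilde L$, as in Section~\ref{locmod}. It replaces the subscheme at $\tilde p$ by the reduced point and all other parts of $Z_{\tilde L}$ by $\varnothing$. So the germ of $P$ at $\tilde L$ is stably isomorphic to the germ of $X_i$ at the node, and the left-hand side of \eqref{sum} becomes congruent to $\zeta_i$. Hence $\zeta_i\equiv0$ near a node. By Lemma~\ref{periods} all its periods vanish. This proves assertion~2.\qed

\subsection{Proof of Theorem \ref{real}}
For sufficiency, choose $\alpha$ real. For each pair of conjugate points, make the constructions of Section~1 at one point and conjugate them at the other. At a real point, two real torsion-free modules that are isomorphic over $\C$ are isomorphic over $\R$. Indeed, a homomorphism between such modules is invertible exactly when it is invertible modulo $\m$, and this is the non-vanishing of a determinant. So the ideals, the function $a$ and the space $V$ in Proposition~\ref{linkage} can be taken real. In Lemma~\ref{cancel} we take a real complement, and we make the $a_j$ real by averaging with their conjugates. The resulting equivalence is real.

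For necessity, it suffices to choose the $\psi_i$ in Section~\ref{recover} compatibly with conjugation. The signs then agree at conjugate points, since \eqref{classes} determines $\eps_i$ uniquely by Proposition~\ref{Y}. For a pair of conjugate points we choose conjugate maps. At a real point we must show that the forms $Q,Q'$ of Proposition~\ref{front} have the same signature. For $r=0$ there is nothing to prove.

Let $r=2$, so that $p_i$ is a node. In the real version of Theorem~\ref{model} we can take $H(X_i,Z_i)=X_i$. On $H$ we have $t_0-S_0(s)=Q(y)$, and $y_1,y_2$ have independent differentials. So the non-degenerate part of the Hessian of $(t_0-S_0(s))\circ\chi$ at $L$ has the signature of $Q$. By the same argument for $L'$, it has the signature of $Q'$.

Let $r=1$, and suppose that $Q'=-Q$. Take $\psi_i(x,y)=(x,\mathrm iy)$. The two conjugations on $Y_i=Y'_i$ then differ by the involution $\iota\colon y\mapsto-y$. One of them preserves the class of $\cF_i$, and the other preserves the class of $\cF'_i$. By \eqref{classes}, $\iota$ preserves the class of $\cF_i$. On the other hand, $Y_i/\iota$ is a germ of $P\times\C$ and is smooth. So $D+\iota D$ is principal for every Weil divisor $D$ on $Y_i$. Hence the class of $\cF_i$ has order at most two, contrary to Proposition~\ref{Y}.\qed

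\subsection{Proof of Corollaries \ref{bij} and \ref{nd}}
We use the following observation. Let $Z_0$ be a subscheme of $\{f=0\}$, $f\in\cC$, such that $W\to\cO_{Z_0}$ is onto. A non-zero element of $W$ has degree less than $n$ in $\mu$, so it does not vanish on the whole curve. We can therefore add smooth points of the curve to $Z_0$, one at a time, until we reach some $Z\in U$. By Proposition~\ref{sov}, there is $L$ with $\chi_L=f$ whose essential points are exactly the points where the ideal of $Z_0$ on the curve is not principal. Its modules $F_i$ are the stalks of this ideal.

\begin{proof}[Proof of Corollary \ref{bij}]
By Theorem~\ref{main}, stably equivalent singularities have the same marked germs. If $L$ is versal, then $\bigsqcup X_i\to B$ is a versal deformation of $\bigsqcup(C,p_i)$. An isomorphism of central fibers extends to an isomorphism of versal deformations whose bases have equal dimensions \cite{GLS}. So Theorem~\ref{main} also gives injectivity.

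Now take a collection of marked germs, with equations $f_i$, placed at distinct points $p_i\in\C^2$. Represent the modules by the ideals of subschemes $Z_i$. Choose $d$ such that the ideal of $Z_i$ in the plane contains $\m_i^d$. By finite determinacy, for large $e$ any germ congruent to $f_i$ modulo $\m_i^e$ is transformed into $f_i$ by a change of variables congruent to the identity modulo $\m_i^d$. Such a change preserves $Z_i$. We also take $e\geq d$ so large that $\m_i^e$ lies in the Tjurina ideal of $f_i$. For large $n$, the space $W$ maps onto $\bigoplus\cO_{\C^2,p_i}/\m_i^e$. So some $f\in\cC$ has the prescribed jets. The observation above, applied to $Z_0=\bigsqcup Z_i$, gives a versal point $L$ with the required marked germs.

Finally, realize each marked germ of a versal point $L$ separately. By Theorem~\ref{model}, the product of the resulting singularities is stably isomorphic to the model $H$ built from a versal deformation of $\bigsqcup(C,p_i)$. By uniqueness of versal deformations and Lemma~\ref{cancel}, it is stably equivalent to the singularity at $L$.
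\end{proof}

\begin{proof}[Proof of Corollary \ref{nd}]
By Vey's theorem \cite{Vey}, a point is non-degenerate exactly when the singularity is symplectically equivalent to
\begin{equation}\label{vey}
(u,v)\mapsto(u_1v_1,\dots,u_lv_l,v_{l+1},\dots,v_g),\qquad\theta=\sum v_j\,\dd u_j ,
\end{equation}
for some $l$. In that case every $\Delta_i$ is smooth. Its conormal variety $\Sigma_i$ then embeds in $B$, so the Hessian at $p_i$ is non-degenerate.

Conversely, let all $p_i$ be nodes. Write $X_i=\{u_iv_i=t_i\}$. The differentials of $t_1,\dots,t_k$ are independent, as shown in the proof of Proposition~\ref{leg}. Since $\dd\eta$ is non-degenerate on the plane, the formula in the proof of Lemma~\ref{periods} shows that the vanishing period of $\eta$ is $t_i$ times a unit. After rescaling $t_i$ and $v_i$ it equals $2\pi\mathrm i\,t_i$, and then $\eta\equiv v_i\,\dd u_i$. Apply Theorem~\ref{model} with $Z_i=p_i$, and then Lemma~\ref{cancel}. This gives \eqref{vey} with $l=k$.

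A point is singular exactly when it has an essential point, and essential points are singular points of $C$. If $p$ is any singular point of $C$, the observation above with $Z_0=p$ gives a point of the fiber for which $p$ is essential. The remaining assertions follow.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AHH} M.\,R. Adams, J. Harnad, J. Hurtubise. Darboux coordinates and Liouville--Arnold integration in loop algebras. \emph{Comm. Math. Phys.} 155 (1993).
\bibitem{AGV} V.\,I. Arnold, S.\,M. Gusein-Zade, A.\,N. Varchenko. \emph{Singularities of Differentiable Maps}, I, II. Birkh\"auser, 1985, 1988.
\bibitem{Bea} A. Beauville. Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle. \emph{J. Differential Geom.} 18 (1983).
\bibitem{BGK} A. Bolsinov, L. Guglielmi, E. Kudryavtseva. Symplectic invariants for parabolic orbits and cusp singularities of integrable systems with two degrees of freedom. arXiv:1802.09910.
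\bibitem{BI} A. Bolsinov, A. Izosimov. Singularities of bi-Hamiltonian systems. \emph{Comm. Math. Phys.} 331 (2014).
\bibitem{Bri} J. Brian\c con. Description de $\mathrm{Hilb}^n\,\C\{x,y\}$. \emph{Invent. Math.} 41 (1977).
\bibitem{BV} W. Bruns, U. Vetter. \emph{Determinantal Rings}. Lecture Notes in Math. 1327, Springer, 1988.
\bibitem{CdV} Y. Colin de Verdi\`ere. Singular Lagrangian manifolds and semiclassical analysis. \emph{Duke Math. J.} 116 (2003).
\bibitem{EGMS} K. Efstathiou, G.\,J. Gutierrez-Guillen, P. Marde\v si\'c, D. Sugny. Hamiltonian monodromy in a Tavis--Cummings system with an $A_2$ singularity. arXiv:2604.14835.
\bibitem{Eis} D. Eisenbud. \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.
\bibitem{FGS} B. Fantechi, L. G\"ottsche, D. van Straten. Euler number of the compactified Jacobian and multiplicity of rational curves. \emph{J. Algebraic Geom.} 8 (1999).
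\bibitem{Fog} J. Fogarty. Algebraic families on an algebraic surface. \emph{Amer. J. Math.} 90 (1968).
\bibitem{GNR} A. Gorsky, N. Nekrasov, V. Rubtsov. Hilbert schemes, separated variables, and D-branes. \emph{Comm. Math. Phys.} 222 (2001).
\bibitem{GLS} G.-M. Greuel, C. Lossen, E. Shustin. \emph{Introduction to Singularities and Deformations}. Springer, 2007.
\bibitem{SGA} A. Grothendieck. \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux} (SGA 2). North-Holland, 1968.
\bibitem{Hitchin} N. Hitchin. Critical loci for Higgs bundles. arXiv:1712.09928.
\bibitem{Hor} L. H\"ormander. Fourier integral operators I. \emph{Acta Math.} 127 (1971).
\bibitem{Hur} J. Hurtubise. Integrable systems and algebraic surfaces. \emph{Duke Math. J.} 83 (1996).
\bibitem{Iz14} A. Izosimov. Singularities of integrable systems and nodal curves. arXiv:1408.4844.
\bibitem{Iz17} A. Izosimov. Singularities of integrable systems and algebraic curves. \emph{Int. Math. Res. Not.} (2017); arXiv:1509.08996.
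\bibitem{Kud} E.\,A. Kudryavtseva. Symplectic classification for universal unfoldings of $A_n$ singularities in integrable systems. arXiv:2505.12169.
\bibitem{PS} C. Peskine, L. Szpiro. Liaison des vari\'et\'es alg\'ebriques I. \emph{Invent. Math.} 26 (1974).
\bibitem{RS} A.\,G. Reyman, M.\,A. Semenov-Tian-Shansky. Group-theoretical methods in the theory of finite-dimensional integrable systems. In \emph{Dynamical Systems VII}, Springer, 1994.
\bibitem{Shende} V. Shende. Hilbert schemes of points on a locally planar curve and the Severi strata of its versal deformation. arXiv:1009.0914.
\bibitem{Skl} E.\,K. Sklyanin. Separation of variables: new trends. \emph{Progr. Theoret. Phys. Suppl.} 118 (1995).
\bibitem{Vey} J. Vey. Sur certains syst\`emes dynamiques s\'eparables. \emph{Amer. J. Math.} 100 (1978).
\bibitem{Wirth} K. Wirthm\"uller. Singularities determined by their discriminant. \emph{Math. Ann.} 252 (1980).
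\bibitem{Yos} Y. Yoshino. \emph{Cohen--Macaulay Modules over Cohen--Macaulay Rings}. Cambridge University Press, 1990.
\end{thebibliography}
\end{document}
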